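\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\wrap}{wrap}

\numberwithin{equation}{section}

\title[Steinberg colours and links with the same invariants]{Steinberg colours and infinite families of links with the same quantum invariants}
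\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\geq 2$. We construct infinite families of links on which, for all simple Lie algebras at once, the Reshetikhin--Turaev invariant of highest weight $(N-1)\rho$ is constant. Every non-split link with at least two components, one of them unknotted, belongs to such a family. We also show that the weights $(N-1)\rho$ are the only ones for which the underlying identity in the solid torus holds.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A simple Lie algebra together with one of its representations defines a polynomial invariant of links, by the construction of Reshetikhin and Turaev \cite{RT}. A basic question about such an invariant is whether it determines a link up to finitely many possibilities, or equivalently whether its value gives some upper bound on the crossing number.\\

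For the vector representation in type $A$ the answer is negative. Kanenobu \cite{Kan} found infinitely many knots with the same HOMFLY--PT polynomial, and further families are given in \cite{Kan2,Mat}; those of \cite{Kan2} also share their $Q$ polynomial. For the Jones polynomial there are in addition the links of Traczyk \cite{Tr} and of Eliahou, Kauffman and Thistlethwaite \cite{EKT}, and Watson \cite{Wa} obtained infinite families with the same Khovanov homology.\\

Much less is known for other representations. Kanenobu's argument relies on a skein relation with three terms, which is no longer available. Ito \cite{Ito} records as open the existence of infinitely many knots with the same $p$-coloured Jones polynomial, or with cables having the same HOMFLY--PT polynomial, and he constructs families for which the latter polynomials agree up to a prescribed degree. In higher rank the invariants can moreover distinguish mutants. For instance, Morton and Ryder \cite{MR} separate the Conway and Kinoshita--Terasaka knots with the $27$-dimensional representation of $\mathfrak{sl}_3$. We do not know of an earlier infinite family of links sharing an invariant of this kind.\\

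We answer the finiteness question for links, in every Lie type, for an infinite series of representations. Let $\g$ be a complex simple Lie algebra, and let $\rho$ be the half-sum of its positive roots. By analogy with modular representation theory, we call the weights $(N-1)\rho$, for $N\geq 2$, the \emph{Steinberg colours}. For $\mathfrak{sl}_2$ every non-trivial colour is of this form. For $\mathfrak{sl}_3$ the first two are the adjoint representation and the representation of Morton and Ryder. We write $J_\g$ for the Reshetikhin--Turaev invariant at generic $q$, each component having framing zero.

\begin{thm*}
Let $N\geq 2$, and let $L=O\cup K$ be an oriented link, where $O$ is an unknotted component which is not split from the non-empty sublink $K$. There are infinitely many pairwise non-isotopic links $L'=O\cup K'$, with the components of $K'$ in bijection with those of $K$, such that
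\[J_\g\bigl(L';(N-1)\rho,\lambda_1,\dots,\lambda_r\bigr)=J_\g\bigl(L;(N-1)\rho,\lambda_1,\dots,\lambda_r\bigr)\]
for every simple Lie algebra $\g$ and all colours $\lambda_1,\dots,\lambda_r$ of the components of $K$.
\end{thm*}

The links $L'$ depend on $L$ and $N$ only. Taking all the colours equal, we see that the link invariant attached to a Steinberg colour is never finite-to-one. This already happens for links with two components and linking number zero, and for closures of braids on $N+1$ strands; see Corollary \ref{cor-main}.\\

The theorem comes from an identity in the solid torus. A coloured link in the solid torus has a class, which is a linear combination of characters of $\g$ and which determines the invariants of all the satellites having this link as a pattern. For $m$ prime to $N$, let $\Pi_{N,m}$ be the pattern formed by the core and by the torus knot running $N$ times along it and $m$ times around it.

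\begin{thm*}
Colour the torus knot of $\Pi_{N,m}$ by a dominant weight $\lambda\neq0$, and the core by $\mu$. If $\mu=(N-1)\rho$, then for every $m$ the class of $\Pi_{N,m}$ is the irreducible character of highest weight $N(\lambda+\rho)-\rho$. For any other $\mu$, the classes obtained from two different values of $m$ are not proportional.
\end{thm*}

The closest earlier result is that of Traczyk \cite{Tr}, see also \cite[Corollary 7.8]{Pr}. It is the first assertion in the case where $\g=\mathfrak{sl}_2$, $N=2$ and $\lambda$ is the fundamental weight, and it yields closed $3$-braids with proportional Jones polynomials. For $\mathfrak{sl}_2$ and arbitrary colours, the identity can also be read from the action of the skein algebra of the torus computed by Frohman and Gelca \cite{FG}. Our proof in general type adapts the method of Rosso and Jones \cite{RJ} to a torus knot with a coloured core, and combines it with a classical factorization of Weyl characters. For the second assertion we use the logarithm of the Weyl numerator, as Venkatesh and Viswanath \cite{VV} do in their proof of the unique factorization theorem of Rajan \cite{Ra}.\\

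Let us be precise about what is not obtained. Our links have at least two components, and the new links in each family are not hyperbolic. Thus Ito's questions, which concern knots, are not answered here. The construction also does not apply to the two-variable Kauffman polynomial.\\

The first section collects the facts on characters and on quantum invariants that we need. The second one computes the class of $\Pi_{N,m}$ and proves the second theorem. In the third section we construct the families, show that they are infinite, and give examples.

\section{Characters and quantum invariants}

We fix a complex simple Lie algebra $\g$ and an integer $N\geq 2$. Links are oriented and, unless another ambient manifold is specified, lie in $S^3$.

\subsection{Characters}

Let $P$ be the weight lattice, $P^+$ the set of dominant weights, $\alpha_i$ the simple roots, $s_i$ the simple reflections and $W$ the Weyl group. The invariant scalar product is normalized so that short roots have square length $2$. In the group ring $\Z[P]$ we set
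\[A_\gamma=\sum_{w\in W}\mathrm{sgn}(w)\,e^{w\gamma}\quad(\gamma\in P),\qquad \chi_\lambda=\frac{A_{\lambda+\rho}}{A_\rho}\quad(\lambda\in P^+).\]
By Weyl's formula, $\chi_\lambda$ is the character of the simple module of highest weight $\lambda$. These characters form a basis of $\Z[P]^W$. We write
\[C(\lambda)=(\lambda,\lambda+2\rho)=|\lambda+\rho|^2-|\rho|^2.\]
If $\nu,\nu'\in P^+$ and $\nu<\nu'$ in the dominance order, then
\begin{equation}\label{eq-mono}
C(\nu')-C(\nu)=(\nu'-\nu,\ \nu'+\nu+2\rho)>0.
\end{equation}
The Adams operation $\psi^N$ is the ring endomorphism of $\Z[P]$ given by $e^\gamma\mapsto e^{N\gamma}$.

\begin{nota}
For $\lambda\in P^+$ we put
\[\lambda^{[N]}=N(\lambda+\rho)-\rho\qquad\text{and}\qquad \st_N=0^{[N]}=(N-1)\rho.\]
For $\gamma\in P$ we put $\gamma_i=\langle\gamma,\alpha_i^\vee\rangle$.
\end{nota}

The first formula below is classical; when $N$ is a prime power it is the character form of \cite[II.3.19]{Ja}.

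\begin{lem}\label{lem-st}
For every $\lambda\in P^+$ we have
\[\psi^N(\chi_\lambda)\,\chi_{\st_N}=\chi_{\lambda^{[N]}}\qquad\text{and}\qquad C(\lambda^{[N]})-C(\st_N)=N^2C(\lambda).\]
\end{lem}

\begin{proof}
Since $\psi^N(A_\gamma)=A_{N\gamma}$, we get
\[\psi^N(\chi_\lambda)\,\chi_{\st_N}=\frac{A_{N(\lambda+\rho)}}{A_{N\rho}}\cdot\frac{A_{N\rho}}{A_\rho}=\chi_{\lambda^{[N]}}.\]
The left hand side of the second formula equals $|N(\lambda+\rho)|^2-|N\rho|^2$.
\end{proof}

\subsection{A characterization of the Steinberg colour}

We now prove a converse to Lemma \ref{lem-st}. It is needed only for the last implication of Theorem \ref{thm-local}.

Let $\gamma$ be a strictly dominant weight, and put $F_\gamma=e^{-\gamma}A_\gamma$. This is a polynomial with constant term $1$ in the variables $x_i=e^{-\alpha_i}$. For a set $I$ of nodes of the Dynkin diagram, let $F_\gamma^I$ be obtained from $F_\gamma$ by setting $x_i=0$ for $i\notin I$, and put $x_I^\gamma=\prod_{i\in I}x_i^{\gamma_i}$. The next lemma is a special case of the computation in \cite{VV}, and we include its proof.

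\begin{lem}\label{lem-log}
We have $F_\gamma^{\{i\}}=1-x_i^{\gamma_i}$. If $I$ is the set of nodes of a path in the Dynkin diagram, then every monomial of the power series $\log F_\gamma^I$ which contains all the $x_i$, $i\in I$, is divisible by $x_I^\gamma$. The coefficient of $x_I^\gamma$ itself is $-1$.
\end{lem}

\begin{proof}
For a reduced expression $w=s_{i_1}\cdots s_{i_l}$ we have
\[\gamma-w\gamma=\sum_{t=1}^l n_t\,\alpha_{i_t},\qquad n_t=\langle s_{i_{t+1}}\cdots s_{i_l}\gamma,\ \alpha_{i_t}^\vee\rangle.\]
Each $n_t$ is positive, because $s_{i_l}\cdots s_{i_{t+1}}\alpha_{i_t}$ is a positive root. So the monomial $e^{w\gamma-\gamma}$ contains $x_i$ exactly when $s_i$ occurs in $w$. This gives the first assertion.

If $t$ is the position of the last occurrence of $s_i$, then
\[n_t=\gamma_i-\sum_{u>t}n_u\langle\alpha_{i_u},\alpha_i^\vee\rangle\geq\gamma_i,\]
with equality if and only if no later letter is adjacent to $i$ in the diagram. Hence each $x_i$ which occurs in $e^{w\gamma-\gamma}$ has exponent at least $\gamma_i$. Equality holds for all of them if and only if the letters of $w$ are distinct and pairwise non-adjacent.

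Expanding $\log F_\gamma^I=-\sum_{k\geq1}(1-F_\gamma^I)^k/k$, we obtain the divisibility statement. We also see that only the elements $w$ just described contribute to the coefficient of $x_I^\gamma$. Number the nodes of $I$ by $1,\dots,r$ along the path. That coefficient is then the coefficient of $y_1\cdots y_r$ in $\log G_r$, where
\[G_k=\sum_J(-1)^{|J|}\prod_{j\in J}y_j\]
and $J$ runs through the subsets of $\{1,\dots,k\}$ without two consecutive elements.

We have $G_k=G_{k-1}-y_kG_{k-2}$, with $G_0=G_{-1}=1$. The series $f_k=G_{k-1}/G_k$ therefore satisfy $f_0=1$ and $f_k=(1-y_kf_{k-1})^{-1}$. By induction, the coefficient of $y_1\cdots y_k$ in $f_k$ is $1$. Finally
\[\log G_r=\log G_{r-1}+\log(1-y_rf_{r-1}),\]
so the coefficient we are looking for is $-1$.
\end{proof}

\begin{prop}\label{prop-conv}
Let $\lambda,\mu\in P^+$ with $\lambda\neq0$. If $\psi^N(\chi_\lambda)\chi_\mu=\chi_{N\lambda+\mu}$, then $\mu=\st_N$.
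\end{prop}

\begin{proof}
Consider the strictly dominant weights
\[a=N(\lambda+\rho),\qquad b=\mu+\rho,\qquad c=N\lambda+\mu+\rho,\qquad d=N\rho.\]
The hypothesis reads $A_aA_b=A_cA_d$. As $a+b=c+d$, it gives
\begin{equation}\label{eq-FF}
F_aF_b=F_cF_d.
\end{equation}
Keeping only the variable $x_i$, we find that $\{a_i,b_i\}=\{c_i,d_i\}$ as multisets. Since $d_i=N$, every node $i$ satisfies $\lambda_i=0$ or $b_i=N$.

Suppose that $\mu\neq\st_N$. Choose a node $i$ with $\lambda_i\neq0$ and a node $j$ with $b_j\neq N$, at minimal distance from each other. They are distinct, and we have $b_i=N$ and $\lambda_j=0$. Let $I$ be the path from $i$ to $j$. By minimality, its interior nodes $k$ satisfy both $\lambda_k=0$ and $b_k=N$. So the coordinates of our four weights along $I$ are
\begin{align*}
a&:\ (a_i,N,\dots,N,N), & b&:\ (N,N,\dots,N,b_j),\\
c&:\ (a_i,N,\dots,N,b_j), & d&:\ (N,N,\dots,N,N),
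\end{align*}
with $a_i>N$ and $b_j\neq N$.

Let $M$ be the monomial with exponents $(N,\dots,N,\min(N,b_j))$. It is equal to exactly one of $x_I^a,x_I^b,x_I^c,x_I^d$, and it strictly divides the three others. By Lemma \ref{lem-log}, its coefficient in
\[\log F_a^I+\log F_b^I-\log F_c^I-\log F_d^I\]
is $\pm1$. This contradicts \eqref{eq-FF}.
\end{proof}

\subsection{The Reshetikhin--Turaev invariants}

Let $\K=\C[[h]]$, and write $q^x=e^{hx}$ for $x\in\mathbb{Q}$. We work in the ribbon category of $U_h(\g)$-modules which are free of finite rank over $\K$. We use the following standard facts, for which we refer to \cite{Dr,Kas,Tu}.
\begin{itemize}
\item[(Q1)] Every object is a direct sum of modules $V_\lambda$, $\lambda\in P^+$. The module $\Hom(V_\lambda,V_\mu)$ is $\K$ if $\lambda=\mu$ and $0$ otherwise.
\item[(Q2)] Reduction modulo $h$ is a tensor functor to $\g$-modules. It sends $V_\lambda$ to the simple module of highest weight $\lambda$, and the braiding to the flip.
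\item[(Q3)] The twist $\theta$ acts on $V_\lambda$ by the scalar $q^{C(\lambda)}$.
\end{itemize}

The functor of \cite{RT} associates a morphism with each framed tangle whose components are coloured by objects. We identify a dominant weight $\lambda$ with the colour $V_\lambda$. For a framed link $L$ with colours $\lambda_1,\dots,\lambda_r$ we obtain a scalar $J_\g(L;\lambda_1,\dots,\lambda_r)\in\K$. Adding $1$ to the framing of a component of colour $\lambda$ multiplies it by $q^{C(\lambda)}$. When no framing is specified, every component is given the framing zero.

For $\xi\in P$ and $f\in\K[P]$, let $f(q^{2\xi})$ be the image of $f$ under $e^\gamma\mapsto q^{2(\gamma,\xi)}$. The invariant of the unknot is $\dim_qV_\lambda=\chi_\lambda(q^{2\rho})$. For one of the two Hopf links $H$ we have
\begin{equation}\label{eq-hopf}
J_\g(H;\kappa,\lambda)=\dim_qV_\kappa\cdot\chi_\lambda\bigl(q^{2(\kappa+\rho)}\bigr).
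\end{equation}

\subsection{Links in the solid torus}

Let $\cS=D^2\times S^1$, where $D^2$ is the unit disc of $\C$. We embed $\cS$ in $S^3$ as an unknotted solid torus, in such a way that two circles $\{z\}\times S^1$ have linking number zero.

Let $K$ be a coloured framed link in $\cS$. Let $L_0\cup Z$ be a framed link in which $L_0$ is coloured and $Z$ is a single further component. The framing of $Z$ identifies $\cS$ with a tubular neighbourhood of $Z$, and we denote by $K(Z)$ the image of $K$. The following lemma is the usual satellite formula, compare \cite{MS,RJ}.

\begin{lem}\label{lem-sat}
There is a unique finite sum $[K]=\sum_\nu k_\nu\chi_\nu$, with $k_\nu\in\K$, such that
\begin{equation}\label{eq-sat}
J_\g\bigl(L_0\cup K(Z)\bigr)=\sum_\nu k_\nu\,J_\g(L_0\cup Z;\ Z\text{ coloured by }\nu)
\end{equation}
for all $L_0\cup Z$. If $K$ is the closure of a tangle which defines an endomorphism $f$ of an object $X$, then $k_\nu$ is the trace of $f$ on the free $\K$-module $\Hom(V_\nu,X)$.
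\end{lem}

\begin{proof}
Cut $\cS$ along a meridian disc to obtain $X$ and $f$. The left hand side of \eqref{eq-sat} is the invariant of $L_0\cup Z$, where $Z$ is coloured by $X$ and carries a coupon $f$.

By (Q1) we can write $\mathrm{id}_X=\sum_t\iota_t\pi_t$, where $\iota_t:V_{\nu_t}\to X$ and $\pi_t:X\to V_{\nu_t}$ are the inclusions and projections of a direct sum decomposition. Insert this sum next to $f$, and slide one of the two new coupons around $Z$. The term of index $t$ becomes the invariant of $L_0\cup Z$ with $Z$ coloured by $\nu_t$, multiplied by the scalar $\pi_tf\iota_t$. Summing over $t$ gives \eqref{eq-sat} with the stated coefficients.

By \eqref{eq-hopf}, Formula \eqref{eq-sat} determines $[K](q^{2(\kappa+\rho)})$ for every $\kappa\in P^+$. The maps $\kappa\mapsto q^{2(\gamma,\kappa)}$, for $\gamma\in P$, are distinct characters of the monoid $P^+$. They are therefore linearly independent over the fraction field of $\K$, and uniqueness follows.
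\end{proof}

We call $[K]$ the \emph{class} of $K$.

\section{Torus knots around a coloured core}

\subsection{Definition}

Let $m$ be an integer prime to $N$. In $\cS$ we consider the core $O=\{0\}\times S^1$ and the curve
\[T_{N,m}=\Bigl\{\bigl(\tfrac12e^{2\pi i m s},\,e^{2\pi iNs}\bigr)\ \Big|\ s\in[0,1]\Bigr\}.\]
As a knot in $S^3$, this curve is the $(N,m)$ torus knot. The orientations are chosen so that $\lk(O,T_{N,m})=m$. We put
\[\Pi_{N,m}=O\cup T_{N,m},\]
and we give both components the framing which is zero in $S^3$. We write $\Pi_{N,m}(\mu,\lambda)$ when $O$ has colour $\mu$ and $T_{N,m}$ has colour $\lambda$.

\subsection{The cabling formula}

For $\mu=0$, the next proposition is the formula of Rosso and Jones \cite{RJ}, and the proof follows theirs.

\begin{prop}\label{prop-cable}
Let $\lambda,\mu\in P^+$, and write $\psi^N(\chi_\lambda)\chi_\mu=\sum_\nu n_\nu\chi_\nu$ with $n_\nu\in\Z$. Then
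\begin{equation}\label{eq-cable}
[\Pi_{N,m}(\mu,\lambda)]=\sum_\nu n_\nu\,q^{mE(\nu)}\chi_\nu,\qquad\text{where}\quad E(\nu)=\frac{C(\nu)-C(\mu)}{N}-N\,C(\lambda).
\end{equation}
\end{prop}

\begin{proof}
Mark in $D^2$ the centre and the $N$ points $\frac12e^{2\pi ik/N}$. Rotating the disc through the angle $2\pi/N$ defines a braid on $N+1$ strands. We frame its outer strands by the radial direction, and its central strand by a constant direction. Call this framed braid $\beta$.

The closure of $\beta^m$ is $O\cup T_{N,m}$, and in it $O$ has framing zero. The framing of $T_{N,m}$ is its linking number with the parallel curve $T'$ lying on a slightly larger torus. In the complement of $T'$, the curve $T_{N,m}$ is homologous to $N$ times $O$. So this framing is $Nm$, and
\begin{equation}\label{eq-frame}
[\Pi_{N,m}(\mu,\lambda)]=q^{-NmC(\lambda)}\,\bigl[\widehat{\beta^m}\bigr].
\end{equation}

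Fix an isotopy of the disc which brings the framed marked points to their standard positions on a line, the centre coming first. Then $\beta$ defines an automorphism $R$ of
\[X=V_\mu\ot V_\lambda^{\ot N}.\]
By (Q2) and (Q3), its reduction $\overline R$ modulo $h$ permutes the last $N$ tensor factors by a cycle of length $N$.

The braid $\beta^N$ is a full rotation of the disc. If the framing of the central strand turned with the disc as well, its operator would be the twist $\theta_X$. Hence
\[R^N=q^{-C(\mu)}\,\theta_X.\]
By naturality of the twist, $R^N$ acts on $M_\nu=\Hom(V_\nu,X)$ by the scalar $q^{C(\nu)-C(\mu)}$. Thus the endomorphism
\[S_\nu=q^{-(C(\nu)-C(\mu))/N}\,R\]
of $M_\nu$ satisfies $S_\nu^N=1$. Its eigenvalues are complex roots of unity, so the element $\tr(S_\nu^m)$ of $\K$ is a constant. It can therefore be computed modulo $h$. Denoting reductions by a bar, we obtain
\begin{equation}\label{eq-trace}
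\tr(R^m\,|\,M_\nu)=q^{m(C(\nu)-C(\mu))/N}\,\tr\bigl(\overline R^{\,m}\,|\,\overline{M}_\nu\bigr).
\end{equation}

By (Q1) and (Q2), $\overline M_\nu$ is the multiplicity space of $\overline V_\nu$ in $\overline X$. Writing $\overline X_\gamma$ for the weight spaces, we thus have
\[\sum_\nu\tr\bigl(\overline R^{\,m}\,|\,\overline M_\nu\bigr)\,\chi_\nu=\sum_{\gamma\in P}\tr\bigl(\overline R^{\,m}\,|\,\overline X_\gamma\bigr)\,e^\gamma.\]
Choose bases of weight vectors in $\overline V_\mu$ and $\overline V_\lambda$. The operator $\overline R^{\,m}$ permutes the resulting basis of $\overline X$. Since $m$ is prime to $N$, it is again given by a cycle of length $N$, so the basis vectors which it fixes are those of the form $u\ot v^{\ot N}$. The right hand side is therefore $\chi_\mu\,\psi^N(\chi_\lambda)$, and $\tr(\overline R^{\,m}\,|\,\overline M_\nu)=n_\nu$.

Formula \eqref{eq-cable} now follows from \eqref{eq-frame}, \eqref{eq-trace} and Lemma \ref{lem-sat}.
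\end{proof}

\subsection{The Steinberg colour}

\begin{thm}\label{thm-local}
For every $\lambda\in P^+$ and every $m$ prime to $N$, we have
\begin{equation}\label{eq-local}
[\Pi_{N,m}(\st_N,\lambda)]=\chi_{\lambda^{[N]}}.
\end{equation}
Conversely, let $\lambda\neq0$, and suppose that $[\Pi_{N,m}(\mu,\lambda)]$ and $[\Pi_{N,m'}(\mu,\lambda)]$ are proportional for two distinct integers $m,m'$ prime to $N$. Then $\mu=\st_N$.
\end{thm}

\begin{proof}
Let $\mu=\st_N$. By the first formula of Lemma \ref{lem-st}, the sum \eqref{eq-cable} has a single term, with $\nu=\lambda^{[N]}$ and $n_\nu=1$. By the second formula,
\[E(\lambda^{[N]})=\frac{N^2C(\lambda)}{N}-N\,C(\lambda)=0.\]
This proves \eqref{eq-local}.

For the converse, proportionality and \eqref{eq-cable} show that $q^{(m-m')E(\nu)}$ is the same for all $\nu$ with $n_\nu\neq0$. So all these $\nu$ have the same value of $C(\nu)$. Now every weight of $\psi^N(\chi_\lambda)\chi_\mu$ is at most $N\lambda+\mu$ in the dominance order, and this weight has coefficient $1$. Hence $n_{N\lambda+\mu}=1$, and any other $\nu$ with $n_\nu\neq0$ is smaller than $N\lambda+\mu$. By \eqref{eq-mono} there is no such $\nu$. Thus $\psi^N(\chi_\lambda)\chi_\mu=\chi_{N\lambda+\mu}$, and we conclude by Proposition \ref{prop-conv}.
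\end{proof}

\begin{example}
Let $\g=\mathfrak{sl}_2$, and index the characters by their highest weights $0,1,2,\dots$. For $N=2$ and $\lambda=\mu=1$ we have
\[\psi^2(\chi_1)\chi_1=(\chi_2-\chi_0)\chi_1=\chi_3.\]
The braid $\beta$ is the half twist on three strands. So the closures of its odd powers all have class $\chi_3$, once their framings are corrected. This is Traczyk's result.
\end{example}

\begin{rem}
The role of the Steinberg colour can already be seen on the links $\Pi_{N,m}$ in $S^3$. A direct computation gives
\[E(N\lambda+\mu)=2(\lambda,\mu-\st_N).\]
If $\mu\neq\st_N$, choose a fundamental weight $\lambda$ for which this number is not zero. Then $J_\g(\Pi_{N,m};\mu,\lambda)$ is a finite sum $\sum_Eq^{mE}D_E$, where the $D_E$ are Laurent polynomials independent of $m$. By \eqref{eq-mono}, the polynomial attached to $E(N\lambda+\mu)$ is $\dim_qV_{N\lambda+\mu}\neq0$. For large $|m|$ the different terms have no monomial in common. So this invariant takes each value for only finitely many $m$.
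\end{rem}

\section{Links with the same invariants}

\subsection{Definition}

Let $L=O\cup K$ be a link in which $O$ is an unknotted component and $K$ is non-empty. After an isotopy, $O$ is the core of $\cS$. Let $Y$ be the complement of a thin open tubular neighbourhood of $O$. It is an unknotted solid torus whose interior contains $K$ and all the curves $T_{N,m}$. We orient its core so that it has linking number $1$ with $O$. Then $T_{N,m}$ represents $m$ times the generator of $H_1(Y)$.

Let $m\geq1$ be prime to $N$, and let $Y_m$ be a closed tubular neighbourhood of $T_{N,m}$ in the interior of $Y$. Choose an orientation preserving diffeomorphism
\[\varphi_m:Y\longrightarrow Y_m\]
which respects the orientations of the cores and sends a preferred longitude to a preferred longitude. We define
\[L_m=O\cup\varphi_m(K).\]
Thus $\varphi_m(K)$ is the untwisted satellite of the $(N,m)$ torus knot with pattern $K\subset Y$.

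Since $\varphi_m$ respects preferred longitudes, it preserves the linking number in $S^3$ of any two disjoint curves of $Y$. In particular it sends zero framings to zero framings. Linking numbers with $O$ are multiplied by $m$.

The curve $T_{N,1}$ lies on a torus parallel to $\partial Y$ and meets a meridian disc of $Y$ once. So it is isotopic in $Y$ to the core of $Y$. It follows that $\varphi_1$ is isotopic to the identity through embeddings of $Y$ in itself, and hence that $L_1$ is isotopic to $L$.

\subsection{Equality of the invariants}

\begin{prop}\label{prop-equal}
Colour $O$ by $\st_N$, colour the components of $K$ arbitrarily, and give the same colours to their images by $\varphi_m$. Then $J_\g(L_m)=J_\g(L)$.
\end{prop}

\begin{proof}
Identify $Y$ with $\cS$ by means of its preferred longitude, and write $[K]=\sum_\lambda k_\lambda\chi_\lambda$. We apply Lemma \ref{lem-sat} with $L_0=O$ and $Z=T_{N,m}$, both of framing zero. This gives
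\[J_\g(L_m)=\sum_\lambda k_\lambda\,J_\g(\Pi_{N,m};\st_N,\lambda).\]
The link $\Pi_{N,m}$ in $S^3$ is the satellite of the zero framed unknot with pattern $\Pi_{N,m}\subset\cS$. So Lemma \ref{lem-sat} and Formula \eqref{eq-local} give
\[J_\g(L_m)=\sum_\lambda k_\lambda\dim_qV_{\lambda^{[N]}}.\]
The right hand side does not depend on $m$, and $L_1$ is isotopic to $L$.
\end{proof}

\subsection{Wrapping numbers}

Let $\wrap(K,O)$ be the minimal number of points in which $K$ meets a meridian disc of $Y$ transversally. It vanishes if and only if $O$ is split from $K$. The next lemma is one half of the multiplicativity of wrapping numbers, which goes back to Schubert \cite{Sch}. We give the argument, since $K$ may have several components.

\begin{lem}\label{lem-wrap}
We have $\wrap(\varphi_m(K),O)\geq m\cdot\wrap(K,O)$.
\end{lem}

\begin{proof}
Put $\Sigma=\partial Y_m$. Among the meridian discs of $Y$ which realize $\wrap(\varphi_m(K),O)$ and are transverse to $\Sigma$, choose a disc $D$ for which $D\cap\Sigma$ has as few curves as possible.

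Suppose that one of these curves bounds a disc in $\Sigma$, and take one which is innermost on $\Sigma$. Replace the disc that it bounds in $D$ by a parallel copy of the disc that it bounds in $\Sigma$. This removes at least one curve and creates no intersection with $\varphi_m(K)$, contradicting the choice of $D$. So all the curves are essential in $\Sigma$. They are null-homologous in $Y$, whereas the core of $Y_m$ has infinite order in $H_1(Y)$. Hence they are meridians of $Y_m$.

Let $\gamma_1,\dots,\gamma_p$ be the curves which are outermost on $D$. They bound disjoint discs $D_1,\dots,D_p$ in $D$. The rest of $D$ is a connected surface containing $\partial D$, so it is disjoint from the interior of $Y_m$. The curve $\partial D$ is parallel to $O$ and has linking number $\pm m$ with $T_{N,m}$, while each $\gamma_t$ has linking number $\pm1$ with $T_{N,m}$. Therefore $p\geq m$.

Each $D_t$ contains a disc bounded by a curve of $D\cap\Sigma$ and whose interior misses $\Sigma$. As its boundary links $T_{N,m}$, this disc lies in $Y_m$, and so it is a meridian disc of $Y_m$. It meets $\varphi_m(K)$ in at least $\wrap(K,O)$ points. Summing over $t$ proves the lemma.
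\end{proof}

We can now prove the first theorem of the introduction.

\begin{thm}\label{thm-main}
Suppose that $O$ is not split from $K$. Then each isotopy class of links contains only finitely many of the $L_m$, where $m\geq1$ is prime to $N$. For every simple Lie algebra $\g$, all colours $\lambda_1,\dots,\lambda_r$ and all such $m$, we have
\[J_\g(L_m;\st_N,\lambda_1,\dots,\lambda_r)=J_\g(L;\st_N,\lambda_1,\dots,\lambda_r).\]
\end{thm}

\begin{proof}
The links $L_m$ do not depend on $\g$, so the equality is Proposition \ref{prop-equal}.

For a link $L'$ having an unknotted component, let $\omega(L')$ be the maximum of $\wrap(L'\setminus O',O')$ over its unknotted components $O'$. This integer is an isotopy invariant of the unordered and unoriented link. Since $\wrap(K,O)\geq1$, Lemma \ref{lem-wrap} gives $\omega(L_m)\geq m$, and the first assertion follows.
\end{proof}

\subsection{Links with a single colour}

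Write $J_{\g,N}(L)$ for the invariant of $L$ when all its components have colour $\st_N$.

\begin{cor}\label{cor-main}
Let $N\geq2$. Each of the following classes contains an infinite family of pairwise non-isotopic links on which $J_{\g,N}$ is constant for every simple Lie algebra $\g$:
\begin{enumerate}
\item closures of positive braids on $N+1$ strands;
\item links with two components and linking number zero;
\item links with three components, all unknotted and with pairwise linking numbers zero.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), let $L$ be the positive Hopf link, so that $L_m=\Pi_{N,m}$. The rotation $\beta$ is conjugate to $\sigma_1^2\sigma_2\cdots\sigma_N$, where the $\sigma_i$ are the standard generators of the braid group. So $L_m$ is the closure of $(\sigma_1^2\sigma_2\cdots\sigma_N)^m$.

For (2), let $L$ be the Whitehead link, and for (3), let $L$ be the Borromean rings. In both cases all the linking numbers of $L_m$ vanish. In the Borromean case, each component of $K$ taken alone is an unknot contained in a ball of $Y$, so its image by $\varphi_m$ is an unknot.

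In the three cases we conclude by Theorem \ref{thm-main}.
\end{proof}

\begin{example}
In the first family the common value is $\dim_qV_{(N^2-1)\rho}$. Take $\g=\mathfrak{sl}_3$ and $N=3$, so that the colour is the $27$-dimensional representation of \cite{MR}. For every $m$ prime to $3$, the closure of $(\sigma_1^2\sigma_2\sigma_3)^m$ has invariant
\[\frac{[9]^2\,[18]}{[2]},\qquad\text{where }[k]=\frac{q^k-q^{-k}}{q-q^{-1}}.\]
Its components are an unknot and the $(3,m)$ torus knot, and they have linking number $m$. So this invariant does not detect the Hopf link, and it bounds neither the linking number nor the genus of a component.
\end{example}

\begin{rems}
We end with two comments on the statements above.
\begin{itemize}
\item When all the colours are equal, one often normalizes by the total writhe of a diagram, as for the Jones polynomial. This multiplies $J_{\g,N}(L)$ by $q^{-2C(\st_N)\ell}$, where $\ell$ is the sum of the pairwise linking numbers. For the families (2) and (3) we have $\ell=0$, so the conclusion holds in either normalization.
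\item The unknotted component in Theorem \ref{thm-main} serves to put the rest of the link in the neighbourhood of a curve $T_{N,1}$. Formula \eqref{eq-local} itself is local. If any component of any link is replaced by the pattern $\Pi_{N,m}$, then the invariants $J_{\g,N}$ of the resulting links do not depend on $m$.
\end{itemize}
\end{rems}

\end{document}
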